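\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Sums of three squares avoiding a prescribed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove a proportion $\delta$ of the squares up to $N$ in an arbitrary way. We prove that, among the sums of three squares in $(N/2,N]$ that are not divisible by $4$, only $O(\delta\log N+N\exp(-e^{c/\delta}))$ lose all their representations. Both terms are optimal apart from the constants. The main step determines, for each such integer and up to an absolute factor, how many squares must be removed to destroy all its representations. As an application, we find the order of the number of triangular numbers that can be forbidden in Gauss's theorem, and similarly for generalized pentagonal, heptagonal and octagonal numbers. We use the recent zero-free half-plane for Dirichlet $L$-functions, but not the Generalized Riemann Hypothesis.
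\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Legendre, the equation
\begin{equation}\label{three}
n=x_1^2+x_2^2+x_3^2
\end{equation}
is solvable in integers for every positive $n$ other than the numbers $4^a(8b+7)$. The solutions for $4n$ are twice the solutions for $n$, so we work with
$$
\cS=\{n\ge1 : n\not\equiv0,4,7\Mod 8\}.
$$

How much of this theorem survives when some squares may not be used? Let $\cB$ be a set of nonnegative integers and put $\cB(x)=|\cB\cap[0,x]|$. We call $n\in\cS$ an \emph{exception for $\cB$} if every solution of \eqref{three} has $|x_i|\in\cB$ for some $i$.

The case $\cB=\{0\}$ goes back to Hurwitz and Pall, and Grosswald, Calloway and Calloway \cite{gcc} showed that it has finitely many exceptions. Kim, Lee and Oh \cite{klo} proved the same for $\cB=\{1\}$. They also listed the exceptions under the Generalized Riemann Hypothesis (GRH) and applied the list to polygonal numbers. Their finiteness proof compares Siegel's lower bound for the number of solutions with the divisor bound, and it extends to sets with $\cB(x)\ll x^{1-\epsilon}$. At the other end of the range, the recent preprint \cite{dense} gives density bounds for sums of three squares taken from a dense set. The opposite problem, in which one may choose the squares to be kept, was studied by Erd\H{o}s and Nathanson \cite{en}.

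Here we treat arbitrary sets of every size. We show that if $\cB(\sqrt N)\le\delta\sqrt N$, then the number of exceptions in $(N/2,N]$ is at most
$$
C\delta\log N+20N\exp(-e^{c/\delta}),
$$
where $c$ and $C$ are absolute. If perfect squares are not counted, $\log N$ may be replaced by $\sqrt{\log N\log\log N}$. Each term is attained, with other constants, for all $\delta\le1$ and all large $N$ (Theorem \ref{main}). For a fixed infinite set this gives three thresholds:
$$
\begin{array}{ll}
\cB(x)\le cx/\log x & \text{finitely many exceptions},\\[2pt]
\cB(x)\le cx/\sqrt{\log x\log\log x} & \text{finitely many nonsquare exceptions},\\[2pt]
\cB(x)\le cx/\log\log x & O(\log^2N)\text{ exceptions up to }N.
\end{array}
$$
All three statements fail for a large value of $c$, and in the last case the number of exceptions can then be $N^{1-o(1)}$ (Corollary \ref{infinite}). We also prove that, for any $\cB$, all but $O(\log N)$ of the exceptions in $(N/2,N]$ have a local cause: $\cB$ fills a fixed proportion of the residue classes that the coordinates are allowed to occupy (Theorem \ref{local}).

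These results come from a theorem about a single integer. Put
$$
V(n)=\exp\Bigl(-\sum_{\substack{p\le n\\ p\equiv3\ (4)}}\frac{\rho_n(p)}p\Bigr),\qquad \rho_n(p)=1+\leg np .
$$
We prove in Theorem \ref{single} that the following three numbers have order $\sqrt n\,V(n)$, uniformly for large $n\in\cS$:
\begin{itemize}
\item the number of squares occurring in primitive solutions of \eqref{three};
\item the least number of squares whose removal destroys all primitive solutions;
\item the greatest number of primitive solutions of which no two share a square.
\end{itemize}
For square-free $n$, the first number counts the $t\ge0$ for which $n-t^2$ is a sum of two squares. The corresponding problem for a fixed quadratic polynomial was treated by Friedlander and Iwaniec \cite{fi}.

The difficulty is that most solutions use squares which occur unusually often. We therefore give each solution a weight that cancels the multiplicities of its three coordinates, and show that the weight is spread evenly over the available squares. The idea of damping the number of representations by two squares is Hooley's \cite{ho}; Sun and Zhao \cite{sz} apply it to \eqref{three} for almost all $n$. As in Blomer and Br\"udern \cite{bb}, we sift the solutions of \eqref{three} by means of a uniform version of the theorem of Duke and Schulze-Pillot \cite{ds}.

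Gauss proved that every positive integer is a sum of three triangular numbers. We deduce that this remains true for all large integers after any set containing at most $c\sqrt{x/(\log x\log\log x)}$ triangular numbers up to $x$ is forbidden, and that this order is best possible. The same holds for the other polygonal numbers considered in \cite{klo}, with a restriction on the represented integer in the octagonal case (Theorem \ref{poly}).

We use one recent result, the zero-free half-plane of the preprint \cite{oa}, which is quoted as Theorem \ref{qrh}. It enters only through Lemma \ref{primes}. We do not compute our constants, so we obtain no explicit lists of exceptions.

We end with some notation. We write $Q(v)=v\cdot v$ for $v=(x_1,x_2,x_3)$, and $R(n)$ for the set of primitive $v\in\z^3$ with $Q(v)=n$. The set of absolute values of the coordinates of vectors in $R(n)$ is $Z(n)$, and $Z^+(n)$ is defined in the same way from all solutions of \eqref{three}. The letter $p$ denotes a prime, $\mu$ is the M\"obius function, and $\omega(m)$ is the number of distinct prime factors of $m$. Implied constants are absolute, and $n$ and $N$ are assumed large. For lattices, genera and spinor genera we follow \cite{om}.

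\section{Representations under congruence conditions}

This section collects the estimates on primes and congruences that are needed later.

\begin{thm}[Theorem 1.1 of \cite{oa}]\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{thm}

\begin{lem}\label{primes}
Let $n\in\cS$.
\begin{itemize}
\item[(i)] If $\chi$ is a nonprincipal character modulo $4n$ and $(\log n)^{20}\le u<u'$, then $\sum_{u<p\le u'}\chi(p)/p=O(1)$.
\item[(ii)] We have $|R(n)|\asymp\sqrt n\exp\bigl(\sum_{2<p\le n}\leg{-n}p\frac1p\bigr)$.
\item[(iii)] We have $V(n)\gg1/\log n$. If $n$ is not a square, then $V(n)\gg(\log n\log\log n)^{-1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Theorem \ref{qrh} and the explicit formula give $\sum_{p\le t}\chi(p)\log p\ll t^{7/8}\log^2(nt)$, and (i) follows by partial summation. By the formulas of Gauss and Dirichlet, $|R(n)|$ is $16/\pi$ or $24/\pi$ times $\sqrt n\,L\bigl(1,\leg{-4n}{\cdot}\bigr)$. So (i) implies (ii).

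The first bound in (iii) holds because $\rho_n(p)\le2$. If $n$ is not a square, both $\leg{\pm4n}{\cdot}$ are nonprincipal, and (i) gives
\begin{equation}\label{Vshort}
V(n)\asymp\frac1{\sqrt{\log n}}\exp\Bigl(-\sum_{\substack{p\le(\log n)^{20}\\ p\equiv3\ (4)}}\leg np\frac1p\Bigr).
\end{equation}
This implies the second bound.
\end{proof}

\begin{thm}[Blomer \cite{bl}]\label{blomer}
There is an absolute constant $A$ such that, for every positive definite integral ternary lattice $L$ of level $N_L$ and every $m\ge1$,
$$
r(m,L)=r(m,\operatorname{spn}L)+O_\epsilon\bigl(N_L^A\,m^{13/28+\epsilon}\bigr).
$$
Here $r(m,L)$ is the number of representations of $m$ by $L$, and $r(m,\operatorname{spn}L)$ is its weighted mean over the spinor genus.
\end{thm}

For odd $p$, the primitive solutions of $Q(v)=n$ in $\z_p^3$ carry a probability measure whose reduction modulo each $p^k$ is uniform on the primitive solutions modulo $p^k$. This follows from Hensel's lemma. Let $\nu$ be the product of these measures, and write $\nu(F)$ for the integral of $F$. We call $F:(\z/d\z)^3\to[0,1]$ \emph{projective} if it is invariant under multiplication by units.

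\begin{lem}\label{equi}
Let $n\in\cS$, let $d$ be odd and square-free, and let $F$ be projective modulo $d$. Let $\alpha\in\z[i]$ be such that $|\alpha|^2$ is prime to $d$ and composed of primes $p\equiv1\Mod4$. Then
$$
\sum_{\substack{v\in R(n)\\ \alpha\mid x_1+ix_2}}F(v)=|R(n)|\,\nu(\{v:\alpha\mid x_1+ix_2\})\,\nu(F)+O\bigl((d|\alpha|)^{O(1)}n^{1/2-1/40}\bigr).
$$
\end{lem}

\begin{proof}
At the cost of a factor $d^3$ in the error, we may take $F$ to be the indicator of the unit multiples of one primitive solution $u$ modulo $d$. Put
$$
L=\{v\in\z u+d\z^3:\alpha\mid x_1+ix_2\},\qquad L^{(f)}=\{v\in\z^3:fv\in L\}.
$$
The sum in the lemma equals $\sum_{f^2\mid n}\mu(f)\,r(n/f^2,L^{(f)})$. The lattice $L^{(f)}$ has the same form as $L$, with $d/(d,f)$ and $\alpha/(\alpha,f)$ in place of $d$ and $\alpha$.

If $p$ divides $|\alpha|^2$, then $L_p\cong\langle1,p^k,p^k\rangle$ for some $k$. If $p\mid d$, then $L_p$ has a binary Jordan component, of scale $p^2$ when $p\nmid n$ and of scale $p$ when $p\mid n$. At all other primes, including $2$, we have $L_p=\z_p^3$. So the spinor norms of the rotations of $L_p$ include all units for every $p$, and the genus of $L$ is a single spinor genus \cite[\S102]{om}. The same holds for $L^{(f)}$. By Theorem \ref{blomer}, we may replace each $r(n/f^2,L^{(f)})$ by its mean over the genus.

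By Siegel's formula for the lattices $fL^{(f)}=L\cap f\z^3$, the resulting main term is
$$
2\pi\sqrt n\prod_p\lim_{k\to\infty}p^{-2k}\bigl|\{v\in L_p/p^k\z_p^3:\ v\notin p\z_p^3,\ Q(v)\equiv n\Mod{p^k}\}\bigr|.
$$
For $L=\z^3$ this equals $|R(n)|$, since $\z^3$ is alone in its genus. Dividing the two products gives the lemma.
\end{proof}

Let $\theta>0$ be a small absolute constant and $s$ a large one. Put
$$
D=n^\theta,\qquad Y=D^{1/s},\qquad \cP=\{p\le Y:p\equiv1\Mod4\}.
$$
For an integer $m$ composed of primes in $\cP$ and a divisor $\gamma$ of $m$ in $\z[i]$, let $\Omega(m,\gamma)$ be the set of $v$ for which the ideal $(x_1+ix_2,m)$ equals $(\gamma)$.

\begin{prop}\label{sieve}
There are $\theta>0$ and $s_0$ such that the following holds for $s\ge s_0$. Let $m\le D^2$ and $\Omega=\Omega(m,\gamma)$. For each $p\in\cP$ with $p\nmid m$, let $f_p$ be projective modulo $p$ with $\nu(f_p)\ge\max(1/100,\,1-100/p)$. Then, for some $\vartheta\in[1/2,2]$,
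$$
\sum_{v\in R(n)\cap\Omega}\ \prod_pf_p(v)=\vartheta\,|R(n)|\,\nu(\Omega)\prod_p\nu(f_p)+O\bigl(\sqrt n\,D^{-2}\bigr).
$$
\end{prop}

\begin{proof}
Let $d$ run over square-free products of the primes in question. The fundamental lemma of the sieve \cite[Lemma 6.3]{ik} provides weights $|a_d^\pm|\le1$, supported on $d\le D$, with two properties. First,
\begin{equation}\label{weights}
\sum_da_d^-\prod_{p\mid d}t_p\le\prod_p(1-t_p)\le\sum_da_d^+\prod_{p\mid d}t_p
\end{equation}
for $t_p\in\{0,1\}$, and hence for $t_p\in[0,1]$ by multilinearity. Second, for $t_p=1-\nu(f_p)$, both outer sums are $(1+O(e^{-s}))\prod_p\nu(f_p)$.

Apply \eqref{weights} with $t_p=1-f_p(v)$ and sum over $R(n)\cap\Omega$. By M\"obius inversion in $\z[i]$, the indicator of $\Omega$ is a signed sum of indicators of conditions $\alpha\mid x_1+ix_2$ with $\alpha\mid m$. Thus Lemma \ref{equi} evaluates every term. The total error is $O(D^{O(1)}n^{1/2-1/40})$, which is acceptable for small $\theta$.
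\end{proof}

The primes $p\equiv3\Mod4$ restrict the individual coordinates. We say that $t$ is \emph{$p$-admissible for $n$} if either $p\nmid n-t^2$, or $p\nmid n$ and $p^2\mid n-t^2$. If such a prime divides $x^2+y^2$, it divides $x$ and $y$. Hence every $t\in Z(n)$ is $p$-admissible, and so is every $t\in Z^+(n)$ when $p\nmid n$.

Let $\cQ$ be the set of primes $p\equiv3\Mod4$ with $p\ge7$. For $w\ge5$ put
$$
W=\prod_{\substack{p\in\cQ\\ p\le w}}p^2,\qquad
V_w(n)=\exp\Bigl(-\!\!\sum_{\substack{p\in\cQ\\ w<p\le n}}\!\frac{\rho_n(p)}p\Bigr),\qquad
\psi_w(l)=\!\!\prod_{\substack{p\in\cQ\\ p>w,\ p\mid l}}\!\!\Bigl(1+\frac2p\Bigr).
$$
For $w=5$ we have $W=1$ and $V_w(n)\asymp V(n)$.

\begin{lem}\label{upper}
Let $5\le w\le\sqrt{\log N}$ and $H=\sqrt N/W$. Let $I$ be the part of a residue class modulo $W$ that lies in $[0,\sqrt N]$. For distinct $n,n'\in\cS\cap(N/2,N]$, we have
$$
|Z(n)\cap I|\ll HV_w(n),\qquad |Z(n)\cap Z(n')\cap I|\ll HV_w(n)V_w(n')\psi_w(n-n').
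$$
Moreover, $|Z^+(n)|\ll\sqrt N\,V(n)\prod_{p\in\cQ,\,p\mid n}(1+1/p)$.
\end{lem}

\begin{proof}
The classes modulo $p^2$ that are not $p$-admissible for $n$ have density $\rho_n(p)/p+O(p^{-2})$, and this density is at most $2/p$. If $p\nmid n-n'$, they are disjoint from the classes excluded by $n'$. If $p\mid n-n'$, we use only the classes excluded by $n$, and lose density at most $2/p$.

Apply the upper bound of the fundamental lemma to $I$, with the primes of $\cQ$ in $(w,N^{1/100}]$ and level $N^{1/20}$. The remainder for $d$ is $O(d^2)$, so the total remainder is $O(N^{3/20})$. This is negligible, since $W\le16^w=N^{o(1)}$. The first two bounds follow. For the last one, take $w=5$ and omit the primes dividing $n$.
\end{proof}

\section{Destroying all representations of one integer}

Fix a large $n\in\cS$. If $n\not\equiv2\Mod5$, we call every $v\in R(n)$ \emph{strict}. If $n\equiv2\Mod5$, we call $v\in R(n)$ strict when $5\nmid x_1x_2x_3$. This refinement is needed only for heptagonal numbers. We say that $\cB$ \emph{blocks} $n$ if every strict $v$ has $|x_i|\in\cB$ for some $i$. In particular, $\cB$ blocks all of its exceptions.

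Put
$$
\lambda_p=\frac{2\rho_n(p)}p,\qquad \Lambda=\sum_{p\in\cP}\lambda_p,\qquad K=|R(n)|\,e^{-\Lambda/2}.
$$
Separating the primes modulo $4$ in Lemma \ref{primes}(ii), we find that
\begin{equation}\label{K}
K\asymp\sqrt n\,V(n)
\end{equation}
once $s$ has been fixed. For every $s$, both $e^\Lambda$ and $\sqrt n/K$ are at most $(\log n)^{O(1)}$. We shall add up only $O(D)$ error terms from Proposition \ref{sieve}, each multiplied by at most a power of $\log n$. Their total is $o(K)$, and we omit them.

For $p\in\cP$ and $\xi\in\mathbb F_p^3$ with $Q(\xi)=1$, let $E_p(\xi)$ be the set of $v$ with $(v\cdot\xi)^2\equiv Q(v)\Mod p$. Its indicator is projective. If $\xi_1,\xi_2,\xi_3$ is the standard basis, then $v\in R(n)$ lies in $E_p(\xi_i)$ exactly when $p\mid n-x_i^2$.

\begin{lem}\label{events}
We have $\nu(E_p(\xi))=\lambda_p+O(p^{-2})$ and $\nu(E_p(\xi))\le4/p$. If $(\xi\cdot\xi')^2\ne1$, then $\nu(E_p(\xi)\cap E_p(\xi'))\ll p^{-2}$.
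\end{lem}

\begin{proof}
By Witt's theorem we may take $\xi=\xi_3$ in the first assertion. According as $\leg np=1,0$ or $-1$, there are $p^2+p$, $p^2-1$ or $p^2-p$ primitive solutions modulo $p$. Of these, $4p-2$, $2p-2$ or $0$ satisfy $x_3^2\equiv n$.

The solutions in $E_p(\xi)\cap E_p(\xi')$ lie on at most four affine lines with direction $\xi\times\xi'$. Since $Q(\xi\times\xi')=1-(\xi\cdot\xi')^2\ne0$, each line contains at most two solutions.
\end{proof}

We now define the weight. For $p\in\cP$, put $h_p(v)=0$ if $p$ divides two coordinates of $v$. Also put $h_5(v)=0$ if $n\equiv2\Mod5$ and $5\mid x_1x_2x_3$. In all other cases put $h_p(v)=2^{-k}$, where $k$ is the number of $i\in\{1,2,3\}$ with $v\in E_p(\xi_i)$. Let
$$
h(v)=e^\Lambda\prod_{p\in\cP}h_p(v).
$$
Every $v\in R(n)$ with $h(v)>0$ is strict. For each $p\in\cP$, fix a Gaussian prime $\pi_p$ dividing $p$.

\begin{lem}\label{good}
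If $s$ is a sufficiently large absolute constant, there is a set $G\subset R(n)$, invariant under permutations of the coordinates, such that
\begin{itemize}
\item[(i)] $\sum_{v\in G}h(v)\asymp K$;
\item[(ii)] $0<h(v)\ll1$ for $v\in G$;
\item[(iii)] for $v\in G$ and each $i$, the largest divisor of $n-x_i^2$ composed of primes in $\cP$ is at most $D$.
\end{itemize}
\end{lem}

\begin{proof}
The implied constants in this proof do not depend on $s\ge s_0$. The first vanishing rule for $h_p$ affects at most six solutions modulo $p$, and the second leaves $8$ of the $20$ solutions modulo $5$. By Lemma \ref{events}, the functions $h_p^\tau$ with $\tau\in\{1,11/10\}$ satisfy the hypothesis of Proposition \ref{sieve}, and
$$
\nu(h_p^\tau)=1-3(1-2^{-\tau})\lambda_p+O(p^{-2}).
$$
Since $(15/14)^{10}<2$, we have $3(1-2^{-11/10})>8/5$. Therefore
$$
\sum_{v\in R(n)}h(v)\asymp|R(n)|e^{(1-\frac32)\Lambda}=K,\qquad
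\sum_{v\in R(n)}h(v)^{11/10}\ll|R(n)|e^{(\frac{11}{10}-\frac85)\Lambda}=K.
$$
So the vectors with $h(v)>T$ have total weight $O(T^{-1/10}K)$.

Next, suppose that $h(v)>0$ and $p^k\mid n-x_3^2$, where $p\in\cP$. As $p\nmid x_1+ix_2$, the vector $v$ lies in $\Omega(p^k,\pi_p^k)$ or in $\Omega(p^k,\bar\pi_p^k)$. The congruence $x_3^2\equiv n\Mod{p^k}$ has at most $2p^{\lfloor k/2\rfloor}$ roots, so each of these sets has measure $O(p^{-\lceil k/2\rceil})$. Proposition \ref{sieve} gives
$$
\sum_{v\in R(n)}h(v)\sum_{\substack{p\in\cP,\ k\ge1\\ p^k\le D,\ p^k\mid n-x_3^2}}\log p\ \ll\ K\sum_{p\le Y}\frac{\log p}p\ \ll\ \frac{K\log D}s.
$$
If (iii) fails for $v$ with $i=3$, the inner sum is at least $\log(D/Y)\ge\frac12\log D$. By symmetry, the vectors violating (iii) have total weight $O(K/s)$.

Choose $T$ and $s$ large, and let $G$ consist of the vectors that satisfy (iii) and $0<h(v)\le T$.
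\end{proof}

From now on $s$ is fixed. Two solutions with the same third coordinate differ by a rational rotation of the $(x_1,x_2)$-plane. The next lemma controls the average over these rotations.

Let $\cD$ be the set of products $\gamma=\prod_{p\in\cP}\gamma_p$ in which each $\gamma_p$ is $1$, a power of $\pi_p$, or a power of $\bar\pi_p$. For $\gamma\in\cD$, write $m=|\gamma|^2$ and put
$$
\Omega_\gamma=\Omega(m^2,\gamma),\qquad g(\gamma)=4^{-\omega(m)}\nu(\Omega_\gamma),\qquad
\Phi(\gamma)=\prod_{\substack{p\in\cP,\ p\le\log n\\ p\,\mid\, m\operatorname{Im}(\gamma^4)}}e^{11/p}.
$$
Thus $v\in\Omega_\gamma$ means that $x_1+ix_2$ and $\gamma$ have the same valuation at every Gaussian prime dividing $m$.

\begin{lem}\label{rotations}
We have $\sum_{\gamma\in\cD}g(\gamma)\Phi(\gamma)\ll e^{\Lambda/4}$.
\end{lem}

\begin{proof}
We have $g(\gamma)=\prod_pg(\gamma_p)$. For fixed $p$, the sets $\Omega_{\gamma_p}$ with $\gamma_p\ne1$ are disjoint subsets of $E_p(\xi_3)$. Hence
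$$
\sum_{\gamma\in\cD}g(\gamma)\le\prod_{p\in\cP}\bigl(1+\lambda_p/4+O(p^{-2})\bigr)\ll e^{\Lambda/4}.
$$
Choose $\gamma\in\cD$ at random, with probability proportional to $g(\gamma)$. The $\gamma_p$ are independent, and $\Pr(\gamma_p\ne1)\le1/p$. We must show that $\Phi$ has bounded mean.

Let $q$ run over square-free products of primes $p\in\cP$ with $p\le\log n$. We claim that, for an absolute $c_0>0$,
\begin{equation}\label{claim}
\Pr\bigl(q\text{ divides }\operatorname{Im}(\gamma^4)\bigr)\ll q^{-1/2}+(\log n)^{-c_0}.
\end{equation}
If $q>(\log n)^2$, then $q$ has a divisor in $(\log n,(\log n)^2]$. So we may assume that $q\le(\log n)^2$.

Put $T_j=\exp(b^j\sqrt{\log n})$ for $j\ge0$, where $b$ is a large absolute constant. There are $\gg\log\log n$ intervals $(T_j,T_{j+1}]$ below $Y$. In each of them, the primes $p\equiv1\Mod4$ with $\leg np=1$ satisfy
$$
\sum_p\frac1p\ge\frac14\log b-O(1)\ge1.
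$$
This follows from Lemma \ref{primes}(i) if $n$ is not a square, and from Mertens' theorem otherwise. The prime factors of $n$ in this range contribute $o(1)$.

Call $j$ \emph{successful} if the product of the $\gamma_p$ with $T_j<p\le T_{j+1}$ is a single Gaussian prime $\pi$ whose norm $p$ satisfies $\leg np=1$. For such $\pi$ we have $\nu(\Omega_\pi)=2/p+O(p^{-2})$, and the sum of $1/p$ over the interval is bounded. So each such $\pi$ occurs with probability $\asymp|\pi|^{-2}$. The indices $j$ are therefore successful independently, each with probability $\gg1$. The probability that none is successful is $O((\log n)^{-c_0})$.

Condition on the first successful $j$ and on all $\gamma_p$ outside its interval. Then $\gamma=\gamma'\pi$, where $\gamma'$ is fixed and each value of $\pi$ has probability $O(|\pi|^{-2})$. The event in \eqref{claim} says that $\gamma^4\equiv\bar\gamma^4\Mod q$. This is impossible unless $\gamma'$ is prime to $q$, because $\gamma$ and $\bar\gamma$ are coprime. If $\gamma'$ is prime to $q$, it confines $\pi$ to $4^{\omega(q)}\varphi(q)$ of the $\varphi(q)^2$ reduced classes of $\z[i]/(q)$.

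By the Brun--Titchmarsh inequality for $\z[i]$ (see \cite{hu}), each class contains $O(t/(\varphi(q)^2\log t))$ primes of norm at most $t$, for $t\ge T_0$. By partial summation, the conditional probability is $O(4^{\omega(q)}/\varphi(q))=O(q^{-1/2})$. This proves \eqref{claim}.

The mean of $\prod_{p\mid m}e^{22/p}$ is at most $\prod_p(1+O(p^{-2}))\ll1$. Choose $C_0$ with $e^{22/p}\le1+C_0/p$ for all $p$. By \eqref{claim}, the product of $e^{22/p}$ over the primes $p\le\log n$ of $\cP$ that divide $\operatorname{Im}(\gamma^4)$ has mean
$$
\ll\sum_q\frac{C_0^{\omega(q)}}q\bigl(q^{-1/2}+(\log n)^{-c_0}\bigr)\ll1+\frac{(\log\log n)^{C_0}}{(\log n)^{c_0}}\ll1.
$$
The Cauchy--Schwarz inequality now bounds the mean of $\Phi$.
\end{proof}

\begin{prop}\label{load}
For $t\in\z$, let $\ell(t)$ be the sum of $h(v)$ over the $v\in G$ with $x_3=t$. Then $\sum_t\ell(t)^2\ll K$.
\end{prop}

\begin{proof}
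For $v\in G$, no prime of $\cP$ divides $x_1+ix_2$. So we may write $x_1+ix_2=\alpha(v)\beta(v)$, where $\alpha(v)\in\cD$ and $|\beta(v)|^2$ has no prime factor in $\cP$. Both norms are determined by $x_3$. The integer $|\beta(v)|^2\le n$ has at most $s/\theta$ prime factors $p\equiv1\Mod4$, counted with multiplicity. Hence $\beta(v)$ takes $O(1)$ values for each $x_3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pairs}
\sum_t\ell(t)^2\ll\sum_{\substack{v,v'\in G\\ x_3=x_3',\ \beta(v)=\beta(v')}}h(v)h(v').
\end{equation}
The terms with $v=v'$ contribute $O(K)$, by Lemma \ref{good}(i) and (ii).

For any other term, $\alpha(v)=\gamma\varepsilon$ and $\alpha(v')=\bar\gamma\varepsilon$, where $\gamma,\varepsilon\in\cD$ have coprime norms and $\gamma\ne1$. Then $v\in\Omega_\gamma$, and $m=|\gamma|^2\le D$ by Lemma \ref{good}(iii). Write $\bar\gamma^2=a+bi$. We have $a^2+b^2=m^2$, and $2ab=-\operatorname{Im}(\gamma^4)$ is nonzero and prime to $m$. The vector $v'$ is determined by $v$ and $\gamma$, since
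$$
x_1'=v\cdot\xi_4,\quad x_2'=v\cdot\xi_5,\qquad\text{where}\quad \xi_4=\tfrac1m(a,-b,0),\quad \xi_5=\tfrac1m(b,a,0).
$$

Fix $\gamma$. If $p\mid m$, then $p\mid n-x_3^2$, so $h_p(v)h_p(v')\le1/4$. If $p\in\cP$ and $p\nmid mab$, then
$$
h_p(v)h_p(v')\le f_p(v):=4^{-\mathbf 1[v\in E_p(\xi_3)]}\prod_{j\in\{1,2,4,5\}}2^{-\mathbf 1[v\in E_p(\xi_j)]}.
$$
The inner products of distinct vectors $\xi_j$ are $0$, $\pm a/m$ or $\pm b/m$. None of these has square $1$ modulo $p$, because $p\nmid ab$. By Lemma \ref{events},
$$
\nu(f_p)=1-\tfrac{11}4\lambda_p+O(p^{-2}),\qquad \nu(f_p)\ge\max(1/64,\,1-20/p).
$$
For $p\mid ab$ put $f_p=1$.

We have $\frac{11}4\lambda_p\le11/p$. Since $0<|mab|\le D^3$, the prime factors of $mab$ that exceed $\log n$ have a bounded sum of reciprocals. Hence $\prod_{p\nmid m}\nu(f_p)\ll e^{-11\Lambda/4}\Phi(\gamma)$. By Proposition \ref{sieve}, the terms of \eqref{pairs} belonging to $\gamma$ contribute
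$$
\ll e^{2\Lambda}\,|R(n)|\,e^{-11\Lambda/4}\,g(\gamma)\Phi(\gamma).
$$
There are $O(D)$ values of $\gamma$. By Lemma \ref{rotations}, their total contribution is $\ll|R(n)|\,e^{(2-\frac{11}4+\frac14)\Lambda}=K$.
\end{proof}

\begin{thm}\label{single}
Let $n\in\cS$ be large. If $\cB$ blocks $n$, then
\begin{equation}\label{block}
|\cB\cap Z(n)|\gg\sqrt n\,V(n).
\end{equation}
Let $\kappa(n)$ be the least size of a set of squares that meets $\{x_1^2,x_2^2,x_3^2\}$ for every $v\in R(n)$. Let $M(n)$ be the greatest number of $v\in R(n)$ for which these sets are pairwise disjoint. Then
$$
M(n)\asymp\kappa(n)\asymp|Z(n)|\asymp\sqrt n\,V(n).
$$
\end{thm}

\begin{proof}
Every $v\in G$ is strict, and both $G$ and $h$ are symmetric in the coordinates. So if $\cB$ blocks $n$, Lemma \ref{good} and Proposition \ref{load} give
$$
K\ll\sum_{v\in G}h(v)\le3\sum_{|t|\in\cB\cap Z(n)}\ell(t)\ll|\cB\cap Z(n)|^{1/2}K^{1/2}.
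$$
Together with \eqref{K}, this proves \eqref{block}, and hence $\kappa(n)\gg\sqrt n\,V(n)$. Lemma \ref{upper} gives $\kappa(n)\le|Z(n)|\ll\sqrt n\,V(n)$. Finally, the squares used by a maximal disjoint family meet every primitive solution, so $M(n)\le\kappa(n)\le3M(n)$.
\end{proof}

\section{When many squares are forbidden}

By Theorem \ref{single}, a set that blocks $n$ contains a fixed proportion of $Z(n)$. We now show that one set can rarely do this for many $n$ at once.

\begin{lem}\label{cauchy}
Let $w,H,I$ be as in Lemma \ref{upper}, and suppose that $|\cB\cap I|\le\delta H$. Let $\eta,V_*>0$, and let $\cN\subset\cS\cap(N/2,N]$ consist of $J$ integers, each satisfying
$$
V_w(n)\ge V_*\qquad\text{and}\qquad|\cB\cap I\cap Z(n)|\ge\eta HV_w(n).
$$
Then
$$
\eta^2J^2\ll\delta\Bigl(\frac J{V_*}+\sum_{\substack{n,n'\in\cN\\ n\ne n'}}\psi_w(n-n')\Bigr).
$$
\end{lem}

\begin{proof}
Put $F(t)=\sum_{n\in\cN}\mathbf 1[t\in Z(n)]/V_w(n)$. Then $\sum_{t\in\cB\cap I}F(t)\ge\eta HJ$, so $(\eta HJ)^2\le\delta H\sum_{t\in I}F(t)^2$. Expand the square and apply Lemma \ref{upper}.
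\end{proof}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds for all large $N$ and all $0<\delta\le1$.
\begin{itemize}
\item[(i)] If $\cB(\sqrt N)\le\delta\sqrt N$, then $\cB$ blocks at most
$$
C\delta\log N+20N\exp(-e^{c/\delta})
$$
integers of $\cS\cap(N/2,N]$. The number of nonsquares among them is at most
$$
C\delta\sqrt{\log N\log\log N}+20N\exp(-e^{c/\delta}).
$$
In particular, these bounds hold for the exceptions for $\cB$.
\item[(ii)] For each of the numbers
$$
\lfloor c\delta\log N\rfloor,\qquad\lfloor c\delta\sqrt{\log N\log\log N}\rfloor,\qquad\lfloor N\exp(-e^{C/\delta})\rfloor,
$$
some set with $\cB(\sqrt N)\le\delta\sqrt N$ has at least that many exceptions in $(N/2,N]$. In the last two cases they may be taken congruent to $27$ modulo $120$, and so are not squares.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\cN$ be a set of $J\ge1$ blocked integers with $V_5(n)\ge V_*$. By \eqref{block}, Lemma \ref{cauchy} applies with $w=5$ and $\eta\gg1$. For real $k\ge2$,
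$$
\sum_{1\le l\le N}\psi_5(l)^k\le N\prod_{p\in\cQ}\Bigl(1+\frac{(1+2/p)^k-1}p\Bigr)\le N\bigl(O(\log k)\bigr)^k.
$$
Indeed, the factor at $p\le k$ is at most $(1+2/p)^k$, and the factor at $p>k$ is $1+O(k/p^2)$.

Fix $n\in\cN$. Each value of $|n-n'|$ occurs at most twice, so H\"older's inequality with $k=\log(20N/J)$ gives
$$
\sum_{n'\in\cN,\ n'\ne n}\psi_5(n-n')\ll J(2N/J)^{1/k}\log k\ll J\log\log(20N/J).
$$
Lemma \ref{cauchy} now yields
$$
J\ll\delta/V_*+\delta J\log\log(20N/J).
$$
Hence either $J\ll\delta/V_*$ or $J\le20N\exp(-e^{c/\delta})$. Lemma \ref{primes}(iii) supplies the two values of $V_*$.

(ii) If $n\in(N/2,N]$ is the square of a prime, Lemma \ref{upper} gives
\begin{equation}\label{ex1}
|Z^+(n)|\ll\sqrt N/\log N.
\end{equation}
Next take $w=\sqrt{\log N}$, and let $n\in(N/2,N]$ satisfy
\begin{equation}\label{class}
n\equiv27\Mod{120},\qquad n\equiv1\Mod W.
\end{equation}
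Then $\leg np=1$ for all $p\in\cQ$ with $p\le w$. The primes in $(w,(\log n)^{20}]$ have a bounded sum of reciprocals, and so do the prime factors of $n$ in $\cQ$. By \eqref{Vshort} and Lemma \ref{upper},
\begin{equation}\label{ex2}
|Z^+(n)|\ll\sqrt{N/(\log N\log\log N)}.
\end{equation}
There are more than $\log N$ integers of each of these two kinds. Taking for $\cB$ the union of the required number of sets $Z^+(n)$ settles the first two cases.

For the third, put $w=e^{C/(2\delta)}$, so that we need $\lfloor Ne^{-w^2}\rfloor$ exceptions. We may assume that $w\le\sqrt{\log N}$. Let $\cB$ consist of the $t\ge0$ that are $p$-admissible for $1$ at every $p\in\cQ$ with $p\le w$. This set has period $W\le16^w$ and density $O(1/\log w)$. So $\cB(\sqrt N)\le\delta\sqrt N$ if $C$ is large. If $n$ satisfies \eqref{class} for this $W$, then $Z^+(n)\subset\cB$. There are at least $N/(480W)\ge Ne^{-w^2}$ such $n$ in $(N/2,N]$.
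\end{proof}

\begin{cor}\label{infinite}
There is an absolute constant $c>0$ with the following properties, where each hypothesis is assumed for all large $x$.
\begin{itemize}
\item[(i)] If $\cB(x)\le cx/\log x$, then $\cB$ blocks only finitely many integers of $\cS$.
\item[(ii)] If $\cB(x)\le cx/\sqrt{\log x\log\log x}$, then it blocks only finitely many nonsquares of $\cS$.
\item[(iii)] If $\cB(x)\le cx/\log\log x$, then it blocks $O(\log^2N)$ integers of $\cS$ up to $N$.
\end{itemize}
If $c$ is replaced by a large constant, there are sets as in \textup{(i)} and \textup{(ii)} with infinitely many exceptions, and a set as in \textup{(iii)} with $N^{1-o(1)}$ exceptions up to $N$. In the last two cases the exceptions may be taken congruent to $27$ modulo $120$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(i) to dyadic intervals. For small $c$, the second term of the bound tends to $0$ in all three cases, and the first term is below $1/2$ in cases (i) and (ii).

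For the first two examples, take a rapidly increasing sequence of integers $n_j$ as in \eqref{ex1} or \eqref{ex2}, and put
$$
\cB=\bigcup_j\bigl\{t\in Z^+(n_j):t\ge\sqrt{n_j/3}\bigr\}.
$$
This set has the required size, and it contains the largest $|x_i|$ of every solution for every $n_j$.

For the third, let $\cB$ consist of $0$ and the $t\ge1$ that are $p$-admissible for $1$ at every $p\in\cQ$ with $p\le\sqrt{\log t}$. Then $\cB(x)\ll x/\log\log x$. Every $n\le N$ that satisfies \eqref{class} with $w=\sqrt{\log N}$ is an exception.
\end{proof}

The large families of exceptions constructed above come from congruences. The next theorem shows that this is the only way in which more than $O(\log N)$ exceptions can arise. Take $w=\sqrt{\log N}$, and let $S(n)$ be the set of integers $t\in[0,\sqrt N]$ that are $p$-admissible for $n$ at every $p\in\cQ$ with $p\le w$. This set is defined by congruences modulo $W=N^{o(1)}$.

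\begin{thm}\label{local}
There is an absolute constant $c>0$ with the following property. If $\cB(\sqrt N)\le\delta\sqrt N$, then all but $O(\delta\log N)$ of the integers $n\in\cS\cap(N/2,N]$ blocked by $\cB$ satisfy $|\cB\cap S(n)|>c|S(n)|$.

In particular, if $\cB$ contains at most a proportion $c$ of each residue class modulo $W$ in $[0,\sqrt N]$, then it has $O(\log N)$ exceptions in $(N/2,N]$.
\end{thm}

\begin{proof}
Let $I$ run over the $W$ residue classes in $[0,\sqrt N]$, and put
$$
\delta_I=\frac{|\cB\cap I|}H,\qquad \beta_{n,I}=\frac{|\cB\cap I\cap Z(n)|}{HV_w(n)}.
$$
The set $S(n)$ contains $Z(n)$ and is the union of $\asymp WV(n)/V_w(n)\gg W/\log w$ classes.

Suppose that $\cB$ blocks $n$ and $|\cB\cap S(n)|\le c|S(n)|$. By \eqref{block}, the mean of $\beta_{n,I}$ over the classes in $S(n)$ is at least $3\eta$, for an absolute $\eta>0$. By Lemma \ref{upper}, $\beta_{n,I}\le C_1$ for an absolute $C_1$. The mean of $\delta_I$ over these classes is at most $2c$, so at most a proportion $2\sqrt c$ of them have $\delta_I>\sqrt c$. If $2C_1\sqrt c\le\eta$, it follows that a proportion at least $\eta/C_1$ of them satisfy
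\begin{equation}\label{heavy}
\beta_{n,I}\ge\eta\qquad\text{and}\qquad\delta_I\le\sqrt c.
\end{equation}
Thus each such $n$ lies in $\gg W/\log w$ pairs $(n,I)$ satisfying \eqref{heavy}.

Now fix $I$, and let $J_I$ be the number of $n$ that satisfy \eqref{heavy}. For our $w$, we have $\psi_w(l)\ll1$ when $0<|l|\le N$, and $V_w(n)\gg\log w/\log N$. So Lemma \ref{cauchy} gives
$$
J_I\ll\delta_I\frac{\log N}{\log w}+\sqrt c\,J_I.
$$
For small $c$ the last term can be absorbed. Since $\sum_I\delta_I\le\delta W$, there are $O(\delta W\log N/\log w)$ pairs in all. Comparing the two counts proves the theorem.
\end{proof}

\section{Sums of three polygonal numbers avoiding a prescribed set}

The generalized $m$-gonal numbers are the values of $P_m(x)=\frac12\bigl((m-2)x^2-(m-4)x\bigr)$ at integers $x$. For a set $\mathcal T$ of such numbers, put $\mathcal T(x)=|\mathcal T\cap[0,x]|$.

\begin{thm}\label{poly}
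There are absolute constants $c,C>0$ such that the following holds for $m\in\{3,5,7\}$. Let $\mathcal T$ be a set of generalized $m$-gonal numbers. Let $\mathcal E$ be the set of positive integers $k$ that are not sums of three generalized $m$-gonal numbers outside $\mathcal T$.
\begin{itemize}
\item[(i)] If $\mathcal T(x)\le c\sqrt{x/(\log x\log\log x)}$ for all large $x$, then $\mathcal E$ is finite.
\item[(ii)] If $\mathcal T(x)\le c\sqrt x/\log\log x$ for all large $x$, then $\mathcal E$ has $O(\log^2N)$ elements up to $N$.
\end{itemize}
With $C$ in place of $c$, the set $\mathcal E$ can be infinite in \textup{(i)}, and it can have $N^{1-o(1)}$ elements up to $N$ in \textup{(ii)}.

The same statements hold for $m=8$ if one counts only those $k\not\equiv3,4,7\Mod8$ for which $3k+3$ is not a square.
\end{thm}

\begin{proof}
We use the identities
\begin{align*}
8P_3(x)+1&=(2x+1)^2, & 24P_5(x)+1&=(6x-1)^2,\\
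40P_7(x)+9&=(10x-3)^2, & 3P_8(x)+1&=(3x-1)^2.
\end{align*}
Write the left side as $aP_m(x)+b$, and put
$$
n=ak+3b,\qquad \cB=\{\sqrt{aT+b}:T\in\mathcal T\}.
$$
For the integers $k$ under consideration, $n$ is a nonsquare element of $\cS$.

Let $v\in R(n)$ be strict. If $m\in\{3,5,7\}$, then $n\equiv3\Mod8$, so all $x_i$ are odd. If $m\in\{5,8\}$, then $3\mid n$, so primitivity gives $3\nmid x_1x_2x_3$. If $m=7$, then $n\equiv2\Mod5$, so strictness gives $x_i\equiv\pm2\Mod5$ for all $i$. In every case the numbers $(x_i^2-b)/a$ are generalized $m$-gonal numbers with sum $k$. Therefore $\cB$ blocks $n$ whenever $k\in\mathcal E$, and (i) and (ii) follow from Corollary \ref{infinite}(ii) and (iii).

Conversely, every large $n\equiv27\Mod{120}$ has the form $ak+3b$ for each of the four values of $m$, and $n\equiv3\Mod 8$. Let $\cB$ be one of the last two examples in Corollary \ref{infinite}, and let $\mathcal T$ consist of the generalized $m$-gonal numbers $T$ with $\sqrt{aT+b}\in\cB$. Then $\mathcal T$ has the required size, and each exception $n\equiv27\Mod{120}$ for $\cB$ gives an element $k$ of $\mathcal E$.
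\end{proof}

\end{document}
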